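\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Denominators between two filtrations]{Optimal denominators between the $\gamma$-filtration and the topological filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}

\begin{abstract}
On a smooth variety of dimension $d$, the $\gamma$-filtration and the topological filtration of the Grothendieck ring agree up to bounded torsion. We study the best possible bound in characteristic $0$. For the third terms of the filtrations it is exactly $\lcm(1,\dots,d-1)$. For the $i$-th terms we compute it at all but $O(\log d)$ primes, and show that its logarithm is asymptotic to $(1+\frac12+\dots+\frac1{i-2})\,d$.
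\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected quasi-projective variety of dimension $d$ over a field of characteristic $0$. Denote by $\gamma^i(X)\subset\tau^i(X)$ the $i$-th terms of the $\gamma$-filtration and of the topological filtration of the Grothendieck ring $K(X)$. They are equal for $i\le 2$ and vanish for $i>d$. For $3\le i\le d$, let $N(i,d)$ be the least positive integer which kills $\tau^i(X)/\gamma^i(X)$ for all such fields and all such $X$. We compare it with the integer
\[L(i,d)=\prod_{j=1}^{i-2}\lcm\Bigl(1,2,\dots,\Bigl\lfloor\frac{d-1}{j}\Bigr\rfloor\Bigr).\]
Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. Set
\[C_i=\prod_{2\le \ell<i/2}\ \ \prod_{(p-1)\mid(\ell-1)}p.\]
Thus $C_3=C_4=1$, and the prime divisors of $C_i$ are smaller than $i/2$.

\begin{thm}\label{main}
Let $3\le i\le d$.
\begin{enumerate}
\item The integer $N(i,d)$ divides $C_i\,L(i,d)$.
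\item One has $N(3,d)=\lcm(1,2,\dots,d-1)$.
\item For every prime $p$,
\[v_p(N(i,d))\ge v_p(L(i,d))-(i-2)\lceil\log_p(2i-4)\rceil.\]
If $p\ge i-1$, then $v_p(N(i,d))=v_p(L(i,d))$, except possibly when
\begin{equation}\label{window}
ep^n<d<ep^n+(2i-4)p^{n-1}
\end{equation}
for some integers $n\ge2$ and $1\le e\le i-2$.
\end{enumerate}
The same statements hold if only projective varieties are allowed in the definition of $N(i,d)$.
\end{thm}

Section 2 collects three tools, and Section 3 contains the proof.

The comparison of the two filtrations goes back to Grothendieck. They agree with rational coefficients, and he observed on flag varieties that they differ integrally (\cite[Exp.~XIV, 4.5]{SGA6}). The Riemann--Roch theorem without denominators gives $(j-1)!\,\tau^j\subset\gamma^j+\tau^{j+1}$, so $N(i,d)$ divides $(i-1)!\,i!\cdots(d-1)!$. Comparisons up to a power of $(d-1)!$ in more general settings are in \cite{Sou} and \cite{IK}. On the side of examples, Garibaldi and Zainoulline \cite{GZ} showed that $\tau^3/\gamma^3$ is cyclic of order the Dynkin index for the variety of Borel subgroups of a split simple group. This order is at most $60$. See \cite{Kar} and \cite{BNZ} for other computations on homogeneous varieties. We know of no earlier determination of $N(3,d)$, or of the growth of $N(i,d)$.

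For the upper bound, we use Vishik's classification of operations in algebraic cobordism \cite{Vis} and Wilson's theorem \cite{Wil} to pass to a universal $\lambda$-ring. There the bound follows from Newton interpolation. The lower bounds come from homomorphisms $K(U)\to\Q/\Z$ on which the $\lambda$-operations act as they do in codimension less than $i$. We construct them on the smooth models of $\PP^1$-suspensions of Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO}, and on varieties receiving a map from a skeleton of $BU\langle6\rangle$. These varieties have large dimension, and Nori's connectivity theorem \cite{Nori} allows us to cut it down to $d$.

\medskip

Theorem \ref{main} gives the prime divisors and the size of $N(i,d)$.

\begin{cor}\label{cor}
A prime $p$ divides $N(i,d)$ if and only if $p<d$. For fixed $i\ge3$ and $d\to\infty$,
\[\log N(i,d)=\log L(i,d)+O(\log d\,\log\log d)\ \sim\ \Bigl(1+\frac12+\dots+\frac1{i-2}\Bigr)d.\]
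\end{cor}

\begin{rem}
The group $\tau^3(X)/\gamma^3(X)$ is the kernel of the second Chern class $\gamma^2(X)/\gamma^3(X)\to CH^2(X)$, so (2) is the optimal bound for this kernel. For $d=10$ it is $2520$, where Riemann--Roch gives $2!\,3!\cdots9!$.

For $i\ge4$ we do not obtain the exact value of $v_p(N(i,d))$ when $p<i-1$ or when \eqref{window} holds. At these primes it is determined only up to an error bounded in terms of $i$. Our examples are defined over purely transcendental extensions of $\C$, and we do not claim that the bounds are optimal over algebraically closed fields.
\end{rem}

\section{Passing between varieties and finite complexes}

This section contains three propositions. The first one serves for the upper bound and the other two for the lower bounds.

\medskip

In an augmented $\lambda$-ring $R$ with augmentation ideal $I$, the $\gamma$-operations are given by
\begin{equation}\label{gamma}
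\gamma_n(y)=\sum_{r=1}^n\binom{n-1}{r-1}\lambda^r(y),\qquad n\ge1.
\end{equation}
The group $\gamma^i(R)$ is generated by the products $\gamma_{n_1}(y_1)\cdots\gamma_{n_m}(y_m)$ with $y_j\in I$ and $\sum n_j\ge i$. Newton's formula relates the $\lambda$-operations to the Adams operations:
\begin{equation}\label{newton}
\psi^r(y)\equiv(-1)^{r-1}r\,\lambda^r(y)\pmod{I^2},\qquad y\in I.
\end{equation}
The group $\tau^i(X)$ is generated by the classes $[\mathcal O_Z]$ of the closed subvarieties of codimension at least $i$. We write $K^0$ for complex topological $K$-theory, and $\ch_w$ for the component of the Chern character in $H^{2w}(-,\Q)$.

Fix $i\ge3$ and let $W$ be the space representing the complex cobordism group $MU^{2i}(-)$. It is a $(2i-1)$-connected $H$-space of finite type. By Wilson's theorem (\cite{Wil}, see also \cite{RW}), the ring $H^*(W,\Z)$ is polynomial on generators of even degree. We may therefore take for $W$ a CW complex with even cells only. Let $W_d$ be its $2d$-skeleton. Let $\theta\colon MU^{2n}\to K^0$ be the map given by the orientation $1-L^{-1}$ of $K$-theory, and let $\xi\in K^0(W_d)$ be the image under $\theta$ of the universal class.

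\begin{prop}\label{universal}
Let $X$ be a smooth connected quasi-projective variety of dimension $d$ over a field of characteristic $0$, and let $x\in\tau^i(X)$. There is a homomorphism of augmented $\lambda$-rings $K^0(W_d)\to K(X)$ sending $\xi$ to $x$.
\end{prop}

\begin{proof}
Let $\Omega^*$ be algebraic cobordism \cite{LM}. We also denote by $\theta\colon\Omega^n\to K$ the map $[f\colon Z\to X]\mapsto f_*[\mathcal O_Z]$. If $\tilde Z$ is a resolution of a subvariety $Z$ of codimension $j\ge i$, then $\theta$ sends the element $[\tilde Z\times\PP^{j-i}\to X]$ of $\Omega^i(X)$ to $[\mathcal O_Z]$ modulo $\tau^{j+1}(X)$. By descending induction on $j$, we get $x=\theta(u)$ for some $u\in\Omega^i(X)$.

We use the following case of \cite[Theorem 5.1]{Vis}. Let $B$ be $K$ or $\Omega^m$. Consider a family of maps $\Omega^i((\PP^\infty)^l)\to B((\PP^\infty)^l)$, $l\ge0$, not necessarily additive, sending $0$ to $0$. Suppose that it commutes with the pull-backs along permutations of factors and along partial projections, diagonals, point embeddings and Segre embeddings. Then it extends uniquely to a natural transformation $\Omega^i\to B$ on smooth quasi-projective varieties.

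On $(\PP^\infty)^l$ the algebraic theories coincide with the topological ones, compatibly with $\theta$. So every $y\in\tilde K^0(W)$ defines an operation $y^{\rm alg}\colon\Omega^i\to K$. By uniqueness, $y\mapsto y^{\rm alg}$ respects sums, products and $\lambda$-operations, and sends the image of the universal class to $\theta$. The element $y^{\rm alg}(u)$ has rank $0$, because $u$ vanishes on a dense open subset. Hence $y\mapsto y^{\rm alg}(u)$ extends to a homomorphism of augmented $\lambda$-rings $K^0(W)\to K(X)$.

It remains to see that it factors through the surjection $K^0(W)\to K^0(W_d)$. An element $y$ of the kernel comes from $\tilde K^0(W/W_d)$. Apart from its base point, $W/W_d$ has only even cells, of dimension at least $2d+2$. Its Atiyah--Hirzebruch spectral sequences therefore degenerate. Since $\theta\colon MU^{-2n}(\mathrm{pt})\to\Z$ is onto for all $n\ge0$, we get $y=\theta(z)$ with $z\in\widetilde{MU}{}^{2d+2}(W)$. The class $z$ defines an operation $z^{\rm alg}\colon\Omega^i\to\Omega^{d+1}$, and $y^{\rm alg}=\theta\circ z^{\rm alg}$ by uniqueness. As $\Omega^{d+1}(X)=0$, we have $y^{\rm alg}(u)=0$.
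\end{proof}

The next proposition removes any constraint on the dimension of our examples.

\begin{prop}\label{cut}
Let $U$ be a smooth connected quasi-projective complex variety and let $\varphi$ be a homomorphism from $K(U)$ to an abelian group. Assume that
\begin{itemize}
\item[(a)] $\varphi$ vanishes on $\gamma^i(U)$;
\item[(b)] $\varphi(y)=0$ whenever $\ch_w(y)=0$ in $H^{2w}(U(\C),\Q)$ for all $w\le d$.
\end{itemize}
Then there is a smooth connected projective variety $X$ of dimension $d$, over a purely transcendental extension of $\C$, such that $\varphi(\tau^i(U))$ is a subquotient of $\tau^i(X)/\gamma^i(X)$. In particular, $N(i,d)$ kills $\varphi(\tau^i(U))$.
\end{prop}

\begin{proof}
Let $\bar U$ be a smooth projective compactification of $U$. Every element of $\tau^i(U)$ is the restriction of an element of $\tau^i(\bar U\times\PP^{d+1})$, and (a) and (b) are preserved when $\varphi$ is composed with this restriction. So we may assume that $U$ is projective, of dimension $d+h$ with $h\ge1$.

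Fix a very ample line bundle $\mathcal O(1)$ on $U$ and a large integer $a$. Put $S=|\mathcal O(a)|^h$, and let $\mathcal X\subset U\times S$ be the universal intersection of $h$ members of $|\mathcal O(a)|$. We take for $X$ the generic fibre of $\mathcal X\to S$.

Over $U$, the variety $\mathcal X$ is a fibre product of projective bundles. Their tautological line bundles come from $S$, so they are trivial on $X$. By the projective bundle theorem and localization, $K(U)\to K(X)$ is surjective. It therefore maps $\gamma^i(U)$ onto $\gamma^i(X)$. It maps $\tau^i(U)$ into $\tau^i(X)$, as $X\to U$ is flat. In view of (a), it suffices to show that $\varphi$ factors through $K(X)$.

Let $y\in K(U)$ vanish on $X$. Then it vanishes on $\mathcal X_T$ for some dense open subset $T\subset S$. Nori's theorem \cite[Theorem 4]{Nori} asserts that, for $a$ large enough and for every smooth morphism $T\to S$,
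\[H^m(U\times T,\mathcal X_T;\Q)=0\quad\text{for } m\le2d.\]
Thus $H^m(U,\Q)\to H^m(\mathcal X_T,\Q)$ is injective for $m\le 2d$. Hence $\ch_w(y)=0$ for $w\le d$, and $\varphi(y)=0$ by (b).
\end{proof}

The last proposition is only needed for assertion (2) of Theorem \ref{main}.

\begin{prop}\label{stein}
Let $M$ be a finite $4$-connected CW complex and let $\eta\in\tilde K^0(M)$. There are a smooth connected affine complex variety $U$, a continuous map $g\colon M\to U(\C)$ and an element $x\in\tau^3(U)$ such that $g^*x=\eta$.
\end{prop}

\begin{proof}
Up to homotopy equivalence, $M$ is a compact polyhedron in $\mathbb R^m\subset\C^m$. It is then a semianalytic Stein compact subset of $\C^m$. Let $A$ be the ring of germs of holomorphic functions along $M$. We need three facts about $A$.

First, $A$ is noetherian by Frisch's theorem \cite{Fr}. It is a regular domain, since $M$ is connected and the completions of $A$ at its maximal ideals, which are the points of $M$, are power series rings. By Popescu's theorem \cite{Pop}, $\Spec A$ is therefore a cofiltered limit of smooth connected affine complex varieties $U_\alpha$. Evaluation gives compatible continuous maps $M\to U_\alpha(\C)$. Second, the resulting homomorphism of $\lambda$-rings
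\[\varinjlim K(U_\alpha)=K_0(A)\longrightarrow K^0(M)\]
is bijective by the Oka--Grauert principle \cite{Gr}. Third, Benoist's comparison theorem \cite{Ben} identifies the \'etale cohomology of $\Spec A$ with finite coefficients with the cohomology of $M$. In particular, for every $n\ge1$,
\[\varinjlim H^3_{\text{\'et}}(U_\alpha,\Z/n)=H^3(M,\Z/n)=0.\]

Choose $\alpha$ and $x\in K(U_\alpha)$ lifting $\eta$. As $M$ is $4$-connected, $\eta$ has trivial determinant and $\ch_w(\eta)=0$ for $w\le2$. So $n\eta\in\gamma^3(K^0(M))$ for some $n\ge1$. After increasing $\alpha$, the element $x$ has trivial determinant and $nx\in\gamma^3(U_\alpha)$. Thus $c_1(x)=0$ and $n\,c_2(x)=0$ in the Chow ring of $U_\alpha$.

The motivic cohomology group $H^3(U_\alpha,\Z/n(2))$ surjects onto the $n$-torsion of $CH^2(U_\alpha)$. It injects into $H^3_{\text{\'et}}(U_\alpha,\mu_n^{\otimes2})$ by the Merkurjev--Suslin theorem (\cite{MS}, \cite{SV}). Both maps are natural in $\alpha$. Hence $c_2(x)=0$ after increasing $\alpha$ again. Finally, $x$ lies in $\tau^2(U_\alpha)$, and $c_2$ induces an isomorphism $\tau^2/\tau^3\simeq CH^2$ (\cite[Example 15.3.6]{Ful}). So $x\in\tau^3(U_\alpha)$.
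\end{proof}

\section{Proof of Theorem \ref{main}}

We treat the three assertions in order. All lower bounds are obtained from Proposition \ref{cut}, so they hold for projective varieties. Counting the pairs $(j,t)$ with $1\le j\le i-2$, $t\ge1$ and $jp^t\le d-1$ in two ways gives
\begin{equation}\label{val}
v_p(L(i,d))=\sum_{t\ge1}\min\Bigl(i-2,\Bigl\lfloor\frac{d-1}{p^t}\Bigr\rfloor\Bigr).
\end{equation}

By Proposition \ref{universal}, assertion (1) follows from the next statement.

\begin{prop}\label{upper}
In the ring $R=K^0(W_d)$, one has $C_i\,L(i,d)\,\xi\in\gamma^i(R)$.
\end{prop}

\begin{proof}
Lift polynomial generators of $H^*(W,\Z)$ to $K^0(W)$, and give weight $w$ to the lift of a generator of degree $2w$. Then $R$ is the polynomial ring on these lifts, modulo the monomials of weight greater than $d$. Let $I$ be its augmentation ideal. The group $Q=I/I^2$ is free abelian. The Chern character gives a decomposition $Q\otimes\Q=\bigoplus_{w=i}^dQ_w$, where $\psi^r$ acts on $Q_w$ as $r^w$.

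By \eqref{gamma} and \eqref{newton}, the operation $\gamma_n$ induces an endomorphism of $Q$, which acts on $Q_w$ as multiplication by
\[g_n(w)=\sum_{r=1}^n(-1)^{r-1}\binom{n-1}{r-1}r^{w-1}.\]
For $w\le d$, Newton interpolation at the points $1,\dots,d$ gives the identity in $\Q[z]$
\[z^{w-1}=\sum_{n=1}^dg_n(w)P_n(z),\qquad P_n(z)=\prod_{s=1}^{n-1}\Bigl(1-\frac zs\Bigr).\]
Let $q_n$ be the sum of the coefficients of $P_n$ in degrees at least $i-1$. It is zero for $n<i$. Summing the coefficients in these degrees on both sides, we obtain
\[1=\sum_{n=i}^dq_n\,g_n(w)\qquad\text{for } i\le w\le d.\]

Let $i\le n\le d$. As $P_n(1)=0$, the number $-q_n$ is the sum of the coefficients of $P_n$ in degrees at most $i-2$. It is thus a sum of terms $\pm1/m$, where $m$ is a product of at most $i-2$ distinct integers between $1$ and $d-1$. Such a product divides $L(i,d)$ by \eqref{val}, so $L(i,d)\,q_n\in\Z$. Since $Q$ is torsion-free, it follows that
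\[L(i,d)\,\xi\in\gamma^i(R)+I^2.\]

It remains to remove the term in $I^2$. For $r\ge1$, multiplication by $r$ on $MU^{2i}$ is represented by a cellular self-map of $W$. This map induces an endomorphism $\mu_r$ of the augmented $\lambda$-ring $R$, with $\mu_r(\xi)=r\xi$. Being the $r$-th power map of an $H$-space, it acts as $r$ on $Q\otimes\Q$. So $\mu_r$ acts as $r$ on $Q$, and as $r^\ell$ on $I^\ell/I^{\ell+1}$.

Suppose that $m\xi\in\gamma^i(R)+I^\ell$ with $\ell\ge2$. Applying $r^\ell-\mu_r$ gives
\[(r^\ell-r)\,m\,\xi\in\gamma^i(R)+I^{\ell+1}\quad\text{for all } r\ge1.\]
The greatest common divisor of the integers $r^\ell-r$ is the product of the primes $p$ with $(p-1)\mid(\ell-1)$. By induction, $C_iL(i,d)\,\xi\in\gamma^i(R)+I^{\ell}$ for $\ell=\lceil i/2\rceil$.

For a vector bundle $E$ of rank $m$, one has $\det E=1+\sum_{n\ge1}\gamma_n(E-m)$. All line bundles on $W_d$ are trivial, so $E-m\in\gamma^2(R)$. Hence $I=\gamma^2(R)$ and $I^{\lceil i/2\rceil}\subset\gamma^i(R)$.
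\end{proof}

Since $C_3=1$, assertion (2) now reduces to the following lower bound. The map from a smash product of projective spaces to $BU\langle6\rangle$ used in its proof is the one underlying \cite{AHS}. Power series with integral coboundaries also describe the additive operations in \cite{MV}.

\begin{prop}\label{three}
The integer $\lcm(1,\dots,d-1)$ divides $N(3,d)$.
\end{prop}

\begin{proof}
Let $M$ be the $(4d+2)$-skeleton of a CW model of finite type of $BU\langle6\rangle$, the $5$-connected cover of $BU$. Let $\eta\in\tilde K^0(M)$ be the tautological class. In degrees at most $2d$, the ring $H^*(M,\Q)$ is polynomial on the classes $\ch_w(\eta)$ with $w\ge3$. For $y\in K^0(M)$ and $3\le w\le d$, define $y_w\in\Q$ by requiring that $\ch_w(y)-y_w\ch_w(\eta)$ be decomposable. Put
\[h_y(t)=\sum_{w=3}^dy_w\frac{(\log t)^{w-1}}{(w-1)!}\ \in\ \Q[t]/(t-1)^d.\]
Let $\varphi(y)$ be the class of $h_y$ modulo the subgroup $\Z[t]/(t-1)^d$. The map $y\mapsto h_y$ is additive, vanishes on products of two elements of rank $0$, and depends only on the classes $\ch_w(y)$ with $w\le d$.

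We claim that
\begin{equation}\label{eigen}
h_y(t^r)-r\,h_y(t)\in\Z[t]/(t-1)^d\qquad\text{for all } r\ge1.
\end{equation}
We may assume that $y$ has rank $0$. The space $P=\C\PP^1\wedge\C\PP^d\wedge\C\PP^d$ is $5$-connected and has dimension $4d+2$. So there is a map $f\colon P\to M$ with $f^*\eta=(t_0-1)(t_1-1)(t_2-1)$, where $t_j$ is the class of $\mathcal O(1)$ on the $j$-th factor. Write $f^*y=(t_0-1)G(t_1,t_2)$, where $G$ has integer coefficients. Products vanish in the reduced cohomology of the suspension $P$. Hence $\ch_w(f^*y)=y_w\ch_w(f^*\eta)$ for $3\le w\le d$, which means that
\[G(t_1,t_2)\equiv h_y(t_1t_2)-h_y(t_1)-h_y(t_2)\pmod{(t_1-1,t_2-1)^d}.\]
Substituting $(t_1,t_2)=(t^{r-1},t)$ proves \eqref{eigen} by induction on $r$.

For $y$ of rank $0$, we have $h_{\psi^ry}(t)=r\,h_y(t^r)$. By \eqref{newton}, this gives $h_{\lambda^ry}(t)=(-1)^{r-1}h_y(t^r)$. It follows from \eqref{gamma} and \eqref{eigen} that
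\[\varphi(\gamma_n(y))=\sum_{r=1}^n(-1)^{r-1}\binom{n-1}{r-1}r\,\varphi(y)=0\qquad\text{for } n\ge3.\]
Thus $\varphi$ vanishes on $\gamma^3(K^0(M))$. Moreover,
\[h_\eta(t)=t-1-\log t=\sum_{n=2}^{d-1}\frac{(1-t)^n}{n},\]
so $\varphi(\eta)$ has order $\lcm(1,\dots,d-1)$. To conclude, take $U$, $g$ and $x$ as in Proposition \ref{stein}, and apply Proposition \ref{cut} to $\varphi\circ g^*$.
\end{proof}

For assertion (3), we use homogeneous functions on a lattice. A function $F$ on $\Z^s$ extends linearly to the group ring $\Z[t_1^{\pm1},\dots,t_s^{\pm1}]$, by $F(t^a)=F(a)$. Let $J$ be the augmentation ideal of this ring. The condition $F(J^d)=0$ says that all finite differences of $F$ of total order $d$ vanish.

\begin{prop}\label{homog}
Let $1\le k\le i-2$. Let $F\colon\Z^s\to\Z/m$ satisfy $F(J^d)=0$ and $F(ra)=r^kF(a)$ for all $r\ge0$ and $a\in\Z^s$. Then $N(i,d)$ kills $F(J^{i-1})$.
\end{prop}

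\begin{proof}
By Jouanolou's trick, there is a smooth affine complex variety $Y$ which is a torsor under a vector bundle over $(\PP^{d-1})^s$. As in \cite{ADO}, choose a closed embedding $Y\subset\mathbb A^l$ and let $U\to\mathbb A^1$ be the deformation to the normal bundle. The variety $U$ is smooth, affine and connected. The fibre $j\colon Z\hookrightarrow U$ over $0$ is the total space of the normal bundle of $Y$, and $U\smallsetminus Z=\mathbb A^l\times\mathbb G_m$. By homotopy invariance,
\[K(Z)=\Z[t_1,\dots,t_s]/\bigl((t_1-1)^d,\dots,(t_s-1)^d\bigr).\]
We keep the notation $J$ for the augmentation ideal of $K(Z)$. The map $F$ factors through $K(Z)$, and $F(\psi^ry)=r^kF(y)$ because $\psi^r(t^a)=t^{ra}$.

The divisor $Z$ is principal, so $j_*1=0$. By localization, every element of $K(U)$ has the form $b+j_*y$ with $b\in\Z$ and $y\in J$. The normal bundle of $Z$ is trivial. Hence $j_*y\cdot j_*y'=0$, and Riemann--Roch gives
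\[\ch_{w+1}(j_*y)=j_*\ch_w(y).\]
For $w\ge1$, the Gysin map $H^{2w}(Z,\Q)\to H^{2w+2}(U,\Q)$ is injective, since $H^{2w+1}(U\smallsetminus Z,\Q)=0$. Therefore $b$ and $y$ are unique, the Chern character is injective on $K(U)$, and $\psi^r(j_*y)=r\,j_*(\psi^ry)$. As $K(U)$ is torsion-free, \eqref{newton} gives $\lambda^r(j_*y)=(-1)^{r-1}j_*(\psi^ry)$.

Define $\varphi(b+j_*y)=F(y)$. Products of elements of rank $0$ vanish, so the group $\gamma^i(U)$ is generated by the elements $\gamma_n(j_*y)$ with $n\ge i$. For these,
\[\varphi(\gamma_n(j_*y))=\sum_{r=1}^n(-1)^{r-1}\binom{n-1}{r-1}r^k\,F(y)=0,\]
because $k<n-1$. This is condition (a) of Proposition \ref{cut}. If $\ch_w(b+j_*y)=0$ for $w\le d$, then $\ch_w(y)=0$ for $w\le d-1$. Hence $y\in J^d$ and $F(y)=0$, which is condition (b). Finally, $J^{i-1}\subset\tau^{i-1}(Z)$, so $j_*(J^{i-1})\subset\tau^i(U)$.
\end{proof}

Fix a prime $p$. For $k\ge1$, define $F_k\colon\Z^{k+1}\to\Z$ by
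\[F_k(a_0,\dots,a_k)=\begin{cases}a_1\cdots a_k&\text{if } a_0\ne0\text{ and } v_p(a_0)\le v_p(a_j)\text{ for all } j,\\0&\text{otherwise.}\end{cases}\]
Then $F_k(ra)=r^kF_k(a)$ for $r\ge0$. The function $F_k$ vanishes when a coordinate is zero, and $F_k(a_0,1,\dots,1)=1$ for $0<a_0<p$. Consequently,
\begin{equation}\label{unit}
F_k\bigl((t_0-1)^b(t_1-1)\cdots(t_k-1)\bigr)=\pm1\qquad\text{for } 1\le b\le p-1.
\end{equation}

\begin{lemma}\label{degree}
One has $F_k(J^d)\subset p^m\Z$ in each of the following cases:
\begin{itemize}
\item[(i)] $m=k\le p-1$ and $d>kp$;
\item[(ii)] $d\ge(m-kt)p^{t+1}+2kp^t$ for every integer $t\ge0$ with $kt<m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_t$ be the characteristic function of the set of integers of valuation $t$. Put $f_t(a)=a/p^t$ if $p^t\mid a$, and $f_t(a)=0$ otherwise. Then
\[F_k(a_0,\dots,a_k)=\sum_{t\ge0}p^{kt}\chi_t(a_0)f_t(a_1)\cdots f_t(a_k).\]

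In case (i), only the term $t=0$ survives modulo $p^k$. Since $k\le p-1$, we have $\chi_0(a)\equiv1-(1-a^{p-1})^k\pmod{p^k}$. So $F_k$ is congruent modulo $p^k$ to a polynomial of degree $kp<d$ with integer coefficients.

In case (ii), let $\sigma$ be the shift by $1$ on functions on $\Z$, and let $\Delta=\sigma-1$. We have
\[\Delta^{p^t}\in\sigma^{p^t}-1+p\,\Z[\sigma],\qquad(\sigma^{p^{t+1}}-1)\chi_t=0,\qquad(\sigma^{p^t}-1)^2f_t=0.\]
Hence $\Delta^{n_0}\chi_t$ is divisible by $p^{b_0}$, where $b_0=\lfloor n_0/p^{t+1}\rfloor$. Likewise, $\Delta^{n_j}f_t$ is divisible by $p^{b_j}$, where $b_j=\max(0,\lfloor n_j/p^t\rfloor-1)$. Suppose that the finite difference of order $(n_0,\dots,n_k)$ of the $t$-th term is not divisible by $p^m$. Then $b_0+\dots+b_k<m-kt$, and
\[\sum_{j=0}^kn_j<(b_0+1)p^{t+1}+\sum_{j=1}^k(b_j+2)p^t\le(m-kt)p^{t+1}+2kp^t\le d.\qedhere\]
\end{proof}

We now prove assertion (3). Put $k=i-2$ and define $n$ by $p^n\le d-1<p^{n+1}$. By Proposition \ref{homog} and by \eqref{unit} with $b=1$, the power $p^m$ divides $N(i,d)$ whenever $m$ satisfies (ii).

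Let $h=\lceil\log_p2k\rceil$. If $n>h$, then $m=k(n-h)$ satisfies (ii). Indeed, for $t=n-h-s$ with $s\ge1$,
\[(m-kt)p^{t+1}+2kp^t=kp^{n-h}(sp^{1-s}+2p^{-s})\le2kp^{n-h}\le p^n<d.\]
So $v_p(N(i,d))\ge k(n-h)$, and this also holds trivially for $n\le h$. Since $v_p(L(i,d))\le kn$ by \eqref{val}, the inequality in (3) follows.

Assume now that $p\ge i-1=k+1$. Then $p\nmid C_i$, so $v_p(N(i,d))\le v_p(L(i,d))$ by assertion (1). If $n=0$, both sides vanish. If $n\ge1$, then \eqref{val} reads
\[v_p(L(i,d))=k(n-1)+e,\qquad e=\min\bigl(k,\lfloor(d-1)/p^n\rfloor\bigr)\ge1.\]

For $n=1$, we use $F_e$. By case (i) of Lemma \ref{degree}, $F_e(J^d)\subset p^e\Z$. By \eqref{unit} with $b=p-1$, the map $F_e$ takes the value $1$ on $J^{p-1+e}\subset J^{i-1}$. Hence $p^e$ divides $N(i,d)$ by Proposition \ref{homog}.

For $n\ge2$, suppose that \eqref{window} fails. As $ep^n<d$, this means that $d\ge ep^n+2kp^{n-1}$. We check (ii) for $m=k(n-1)+e$. The relevant values of $t$ are $t=n-1-s$ with $s\ge0$. For these, $m-kt=e+ks\le e(1+k)^s\le ep^s$, so
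\[(m-kt)p^{t+1}+2kp^t\le ep^n+2kp^{n-1}\le d.\]
Hence $p^m$ divides $N(i,d)$, and Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
By assertion (1), the prime divisors of $N(i,d)$ are smaller than $d$. Conversely, if $i-1\le p<d$, the argument just given for $n=1$ applies to $F_1$ and shows that $p\mid N(i,d)$. If $p<i-1$, apply Proposition \ref{homog} to the function $a_1\cdots a_{i-1}$ modulo $p$. It is homogeneous of degree $i-p$, vanishes on $J^i$ and does not vanish on $J^{i-1}$.

Now fix $i$. By (1) and (3), the difference $v_p(N(i,d))-v_p(L(i,d))$ is bounded independently of $p$ and $d$. It is zero unless $p<i-1$ or \eqref{window} holds. Condition \eqref{window} implies $n\le\log_2d$ and $p<(d/e)^{1/n}<p+i-2$. So, for a given $n$, it holds for at most $(i-2)^2$ primes, all smaller than $d^{1/n}$. Summing over $n$ gives
\[\log N(i,d)-\log L(i,d)=O(\log d\,\log\log d).\]
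Finally, $\log\lcm(1,\dots,m)\sim m$ by the prime number theorem.
\end{proof}

\end{document}
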